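\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\D{\mathbb{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A supercritical Neumann problem without symmetry]{A supercritical $p$-Laplacian Neumann problem\\ in domains without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta_pu+u^{p-1}=g(u)$ with Neumann boundary conditions in an arbitrary smooth bounded domain of $\R^N$. For $2<p<p_N$, with $p_N$ explicit, we prove that there are infinitely many nonconstant solutions, whatever the growth of $g$. Since $p_3=3$, this covers all supercritical powers in dimension three. Consequently, for $g(u)=u^{q-1}$, a nonconstant solution exists in every smooth bounded domain of $\R^3$ for all $q>p>2$. For arbitrary $N$ and $p>2$ we obtain infinitely many solutions for generic $g$. The proof combines perturbation from symmetry with a reverse H\"older inequality for rapidly oscillating solutions, which we derive from compensated integrability of the stress tensor.
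\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$ and let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain with outer normal $\nu$. This paper deals with the problem
\begin{equation}\label{Pg}
\begin{cases}
-\Delta_pu+u^{p-1}=g(u)\quad&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
\partial_\nu u=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
whose solutions are understood to be weak solutions of class $C^1(\bar\Omega)$. The question is whether nonconstant solutions exist when neither the growth of $g$ nor the shape of $\Omega$ is restricted. The model is $g(u)=u^{q-1}$ with $p<N$ and $q>p^*:=Np/(N-p)$.

For subcritical growth, variational methods work in every domain, as in the paper of Lin, Ni and Takagi \cite{LNT}. For arbitrary growth, most results rely on radial symmetry. This line of research starts with Lin and Ni \cite{LN} for $p=2$. Serra and Tilli \cite{ST} recovered compactness in the cone of radially nondecreasing functions, and their idea was developed in \cite{BNW} and, for the $p$-Laplacian, in \cite{Secchi}. Colasuonno and Noris \cite{CN} used this cone to find a nonconstant solution of \eqref{Pg} in the ball for every $p>2$. Boscaggin, Colasuonno and Noris \cite{BCN} then obtained infinitely many radial solutions in balls and annuli by shooting. For $p=2$, Cowan and Moameni \cite{CM} treated certain domains of revolution by working with monotone functions.

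Without symmetry there is no such cone and no ordinary differential equation, and the known constructions are perturbative. For $p=2$ they require, for instance, an exponent close to the critical one \cite{RW}, or a small diffusion coefficient which avoids a set of resonant values \cite{MM}. We know of no earlier result giving a nonconstant solution of \eqref{Pg} for a prescribed general domain and a prescribed, arbitrary, supercritical power.

The hypotheses of \cite{CN} on $g\in C^1([0,\infty))$ are
\begin{itemize}
\item[$(g_1)$] $\lim_{s\to0^+}g(s)/s^{p-1}\in[0,1)$;
\item[$(g_2)$] $\liminf_{s\to\infty}g(s)/s^{p-1}>1$;
\item[$(g_3)$] $g(u_0)=u_0^{p-1}$ and $g'(u_0)>(p-1)u_0^{p-2}$ for some $u_0>0$.
\end{itemize}
Our main result needs only the last one. Set
\[
p_2:=4,\qquad p_N:=\frac{2N}{N+1-\sqrt{(3N-1)/(N-1)}}\quad\mbox{for }N\ge3.
\]
Thus $p_3=3$, $p_4\approx2.59$, and $p_N>2$ for every $N$.

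\begin{theorem}\label{thm:main}
Let $2<p<p_N$, and let $g$ satisfy $(g_3)$ and be of class $C^2$ near $u_0$. Then, in every smooth bounded domain $\Omega\subset\R^N$, problem \eqref{Pg} has a sequence of distinct nonconstant solutions converging to $u_0$ in $C^1(\bar\Omega)$.
\end{theorem}

In dimension three, supercritical powers exist exactly when $p<3=p_3$, so the theorem covers all of them. The case $p\ge N$ can be handled by classical arguments. Hence the existence result of \cite{CN} holds in all smooth bounded planar and three-dimensional domains, with one proviso at $p=N=3$.

\begin{theorem}\label{thm:3d}
Let $N\in\{2,3\}$ and $p>2$. Let $g\in C^1([0,\infty))$ satisfy $(g_1)$--$(g_3)$ and be of class $C^2$ near $u_0$. If $p=N=3$, assume also that $g$ has at most polynomial growth. Then \eqref{Pg} has a nonconstant solution.

In particular, for $g(u)=u^{q-1}$ and any smooth bounded $\Omega\subset\R^3$, there is a nonconstant solution for all $q>p>2$, and there are infinitely many if $p<3$.
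\end{theorem}

Let us describe the proof of Theorem \ref{thm:main}. We write
\[
h(t):=g(u_0+t)-(u_0+t)^{p-1},\qquad \gamma:=\frac{p-2}p,\qquad\theta:=N\gamma .
\]
Up to a constant factor, $v=u-u_0$ solves $-\Delta_pv=v+O(v^2)$. Since $p>2$, a solution of small amplitude $A$ oscillates with wavelength $A^\gamma$. If the right-hand side were odd, Clark's theorem \cite{Clark} would give infinitely many small solutions. Their energies have size $A^2$, and the typical gap between consecutive minimax levels is $A^{2+\theta}$. The term which breaks the symmetry contributes at most $C\int_\Omega|v|^3dx$ to the energy, and we must show that this is smaller than the gaps.

Comparing gaps with the size of the perturbation is the method of Bahri and Berestycki \cite{BB} and Struwe \cite{Struwe}. We use the idea of Bolle \cite{Bolle} (see also \cite{BGT}) that the perturbation needs to be estimated only at the critical points of a path of functionals. For small solutions of sublinear Dirichlet problems, perturbation from symmetry was studied by Hirano \cite{Hirano} and Kajikiya \cite{Kaj}.

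The main difficulty is that solutions may concentrate, so that $\|v\|_{L^3}$ could be much larger than $\|v\|_{L^2}$. The new ingredient is the estimate
\begin{equation}\label{RHintro}
\|v\|_{L^{2N/(N-1)}(\Omega)}\le C_\eps\|v\|_{L^2(\Omega)}^{1-\eps},
\end{equation}
valid for all small solutions and all $\eps\in(0,1)$. For $N=3$ it controls precisely the $L^3$-norm. To prove it, we observe that the stress tensor of $v$, which is indefinite, becomes positive definite once averaged over several wavelengths. The source of positivity is the number $\frac12-\frac1p$, so this effect is absent for $p=2$. We can then apply, at many scales, the inequality for positive tensors that Serre \cite{Serre} discovered in connection with gas dynamics.

For $N\ge4$ and $p_N\le p<N$, we do not know whether \eqref{Pg} has a nonconstant solution for every supercritical power in every domain. We can remove the restriction on $p$ when $h$ is closer to being odd, and for generic $g$. Given $u_0>0$, let $\mathcal G$ be the set of $g\in C^1([0,2u_0])$ satisfying $(g_3)$ at $u_0$, with the $C^1$ topology.

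\begin{theorem}\label{thm:allp}
Let $N\ge2$ and $p>2$.
\begin{itemize}
\item[(i)] The conclusion of Theorem \ref{thm:main} holds if $g$ is of class $C^1$ near $u_0$, satisfies $(g_3)$, and $h(t)+h(-t)=O(|t|^{1+\sigma})$ as $t\to0$, where
\begin{equation}\label{sigma}
\sigma>\max\Big\{\theta,\ \frac{N-1}{2N}\,\theta(2+\theta)\Big\}.
\end{equation}
\item[(ii)] Problem \eqref{Pg} has a nonconstant solution with values in $(0,2u_0)$ for all $g$ in an open dense subset of $\mathcal G$, and infinitely many for all $g$ in a dense $G_\delta$ subset.
\end{itemize}
\end{theorem}

It was asked in \cite{CN} whether bifurcation from the constant solution takes place for $p>2$. Our last result shows that, in every domain, arbitrarily many solutions emerge from $u\equiv1$ at $q=p$.

\begin{theorem}\label{thm:bif}
Let $N\ge2$, $p>2$ and $g(u)=u^{q-1}$. For every $n\ge1$ there is $q_n>p$ such that, for $q\in(p,q_n)$, problem \eqref{Pg} has $n$ distinct nonconstant solutions $u_{q,1},\dots,u_{q,n}$. As $q\to p^+$, up to subsequences,
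\[
(q-p)^{-\frac1{p-2}}(u_{q,j}-1)\to w_j\quad\mbox{in }C^1(\bar\Omega),
\]
where $w_1,\dots,w_n$ are distinct nonzero solutions of $-\Delta_pw=w$ in $\Omega$, $\partial_\nu w=0$ on $\partial\Omega$.
\end{theorem}

Section \ref{sec2} contains the a priori estimates, including \eqref{RHintro}. In Section \ref{sec3} we show that a gap between minimax levels of an even functional produces a critical value of a perturbed one. Theorems \ref{thm:main} and \ref{thm:allp} are proved in Section \ref{sec4}, and Theorem \ref{thm:bif} in Section \ref{sec5}. Appendix \ref{A} treats the case $p\ge N$ and completes the proof of Theorem \ref{thm:3d}.

\section{A priori bounds for small solutions}\label{sec2}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and endow $X:=W^{1,p}(\Omega)$ with the equivalent norm $\|v\|:=\|\nabla v\|_p+\|v\|_2$. Let $\eta:=\gamma/8$ and
\[
\mathfrak F:=\{f\in C(\R)\,:\,|f(t)-t|\le\eta|t|\mbox{ for all }t,\ \ f(t)=t\mbox{ for }|t|\mbox{ large}\}.
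\]
This set is convex. For $f\in\mathfrak F$ and $F(t):=\int_0^tf$ we have
\begin{equation}\label{F}
0\le tf(t)\le2t^2,\qquad \frac{t^2}4\le F(t)\le t^2,\qquad F(t)-\frac{1+\eta}p\,tf(t)\ge\frac\gamma4t^2,
\end{equation}
the last inequality because $\frac{1-\eta}2-\frac{(1+\eta)^2}p\ge\frac\gamma2-2\eta$. The weak solutions $v\in X$ of
\begin{equation}\label{Pf}
-\Delta_pv=f(v)\quad\mbox{in }\Omega,\qquad\partial_\nu v=0\quad\mbox{on }\partial\Omega
\end{equation}
are the critical points of the $C^1$ functional
\[
I_f(v):=\int_\Omega\Big(\frac{|\nabla v|^p}p-F(v)\Big)dx .
\]
The only constant solution is $0$. Testing \eqref{Pf} with $v$ and using \eqref{F}, we find that every solution satisfies
\begin{equation}\label{energy}
\frac\gamma4\|v\|_2^2\le-I_f(v)\le\|v\|_2^2 .
\end{equation}
Throughout this section, $v$ solves \eqref{Pf} for some $f\in\mathfrak F$. Unless otherwise indicated, constants depend only on $\Omega$ and $p$. In particular, they are uniform in $\mathfrak F$. We set $N':=N/(N-1)$.

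\begin{proposition}[\textbf{Reverse H\"older inequality}]\label{RH}
For every $\eps\in(0,1)$ there is $C_\eps>0$ such that $\|v\|_{2N'}\le C_\eps\|v\|_2^{1-\eps}$ whenever $\|v\|_2\le1$.
\end{proposition}

We first remove the boundary by reflection. All cubes are open, with sides parallel to the axes, and $\lambda Q$ is the cube concentric with $Q$ and $\lambda$ times as large. Let $Q_0:=(-\frac12,\frac12)^N$. Given $x_0\in\bar\Omega$ and a small $\tau>0$, define $\Phi:4Q_0\to\bar\Omega$ by $\Phi(y):=x_0+\tau y$ if $x_0\in\Omega$, and by
\[
\Phi(y',y_N):=\psi(\tau y')-\tau|y_N|\,\nu(\psi(\tau y'))
\]
if $x_0\in\partial\Omega$, where $\psi$ is a local parametrization of $\partial\Omega$ with $\psi(0)=x_0$. We fix finitely many such charts so that the sets $\Phi(Q_0)$ cover $\bar\Omega$.

In a boundary chart, the matrix $D\Phi^TD\Phi$ has no mixed tangential-normal entries, and it is a smooth function of $(y',|y_N|)$. Hence, in every chart,
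\[
G:=(D\Phi^TD\Phi)^{-1}\qquad\mbox{and}\qquad\omega:=|\det D\Phi|
\]
are Lipschitz continuous and uniformly positive. With $|\xi|_G^2:=G\xi\cdot\xi$, the function $w:=v\circ\Phi\in W^{1,p}(4Q_0)$ is a weak solution of
\begin{equation}\label{chart}
-\dv\big(\omega|\nabla w|_G^{p-2}G\nabla w\big)=\omega f(w)\quad\mbox{in }4Q_0 .
\end{equation}
Indeed, in a boundary chart, the restriction of a test function to either half of the cube corresponds to an admissible test function for \eqref{Pf}. Note also that $\int_{4Q_0}|w|^r\le C\|v\|_r^r$ for all $r\ge 1$.

\begin{lemma}\label{sup}
The function $w$ is continuous. There is $c_0>0$ such that, if $|w(x)|\ge m>0$ and the cube $D$ with center $x$ and side $m^\gamma$ lies in $4Q_0$, then
\begin{equation}\label{density}
\int_Dw^2\,dy\ge c_0\,m^2|D|.
\end{equation}
Moreover, for $r\in\{2,2N'\}$,
\begin{equation}\label{Linfty}
\|v\|_\infty\le C\big(\|v\|_r^{r/(r+\theta)}+\|v\|_r\big).
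\end{equation}
\end{lemma}

\begin{proof}
Let $D_\rho\subset4Q_0$ be a cube with center $x$ and side $\rho$. The function $z(y):=\rho^{-1/\gamma}w(x+\rho y)$ solves in $Q_0$ an equation with the same ellipticity constants as \eqref{chart}. Since $(p-2)/\gamma=p$, its right-hand side is bounded by $C|z|\le C(1+|z|^{p-1})$. By the classical local estimates for such equations (see \cite{Serrin} and \cite[Chapter 7]{Giusti}), $z$ is continuous and $|z(0)|\le C_0(1+\|z\|_{L^2(Q_0)})$, with $C_0\ge1$. This means that
\[
|w(x)|\le C_0\rho^{1/\gamma}+C_0\Big(\rho^{-N}\int_{D_\rho}w^2\,dy\Big)^{1/2}.
\]
The choice $\rho=(m/(2C_0))^\gamma$ gives \eqref{density}. For $x\in Q_0$ and $\rho\le1$, H\"older's inequality gives $|w(x)|\le C(\rho^{1/\gamma}+\rho^{-N/r}\|v\|_r)$. The choice $\rho=\min\{1,\|v\|_r^{\gamma r/(r+\theta)}\}$ gives \eqref{Linfty}.
\end{proof}

By \cite[Theorem 2]{Lieberman}, a family of solutions which is bounded in $L^\infty(\Omega)$ is bounded in some $C^{1,\alpha}(\bar\Omega)$, hence precompact in $C^1(\bar\Omega)$.

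Let $\phi\ge0$ be Lipschitz continuous with compact support in $4Q_0$. Testing \eqref{chart} with $w\phi^p$ and using Young's inequality, we get
\begin{equation}\label{Cacc}
\int\omega|\nabla w|_G^p\,\phi^p\,dy\le(1+\eta)\int\omega\,wf(w)\phi^p\,dy+C\int|w|^p|\nabla\phi|^p\,dy .
\end{equation}
We now introduce the density $e:=|\nabla w|^p+w^2$ and the stress tensor
\begin{equation}\label{S}
S:=\omega|\nabla w|_G^{p-2}\,(G\nabla w)\otimes(G\nabla w)+\omega\Big(F(w)-\frac1p|\nabla w|_G^p\Big)G .
\end{equation}
It is symmetric, and $|S|\le Ce$. We write $(\Div S)_j:=\sum_i\partial_iS_{ij}$.

\begin{lemma}\label{stress}
The distribution $\Div S$ is an integrable function, and $|\Div S|\le Ce$ in $4Q_0$.
\end{lemma}

\begin{proof}
Let $\mathcal L(y,\xi):=\frac1p\omega(y)|\xi|^p_{G(y)}$. By \eqref{chart} and convexity, $w$ minimizes the functional $z\mapsto\int(\mathcal L(y,\nabla z)-\omega f(w)z)\,dy$ with respect to compactly supported variations. Take $Y\in C_c^\infty(4Q_0;\R^N)$ and set $w_t:=w\circ(\mathrm{id}+tY)^{-1}$. We change variables and use the Lipschitz continuity of $\omega$ and $G$. Summing over repeated indices, we obtain
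\begin{align*}
\int\big(\mathcal L(y,\nabla w_t)-\mathcal L(y,\nabla w)\big)dy\le{}&t\int\big(\mathcal L\dv Y-\mathcal L_{\xi_i}\,\partial_jw\,\partial_iY_j\big)dy\\
&+C|t|\int|\nabla w|^p|Y|\,dy+o(t),
\end{align*}
where $\mathcal L$ and $\mathcal L_{\xi_i}$ are evaluated at $(y,\nabla w)$. Since $(w_t-w)/t\to-Y\cdot\nabla w$ in $L^p$, we also have
\[
-\int\omega f(w)(w_t-w)\,dy=-t\int F(w)\dv(\omega Y)\,dy+o(t).
\]
The sum of the two left-hand sides is nonnegative for both signs of $t$. Therefore the matrix $T_{ij}:=\mathcal L_{\xi_i}\partial_jw+(\omega F(w)-\mathcal L)\delta_{ij}$ satisfies
\[
\Big|\int T_{ij}\,\partial_iY_j\,dy\Big|\le C\int e|Y|\,dy .
\]
Thus $\partial_iT_{ij}$ is a function bounded by $Ce$. Finally, $S=TG$ and $G$ is Lipschitz continuous.
\end{proof}

We shall use the following special case of \cite[Theorem 2.3]{Serre}. If $B$ is a compactly supported Lipschitz field of symmetric positive semidefinite $N\times N$ matrices on $\R^N$, then
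\begin{equation}\label{Serre}
\int_{\R^N}(\det B)^{\frac1{N-1}}dx\le C_N\Big(\int_{\R^N}|\Div B|\,dx\Big)^{N'}.
\end{equation}
For a cube $Q\subset Q_0$ we have $4Q\subset4Q_0$, and we put
\[
E(Q):=\frac1{|Q|}\int_{4Q}w^2\,dy .
\]
In the next lemma it is essential that $C_1$ does not depend on the ratio $R/\rho$.

\begin{lemma}[\textbf{Two-scale estimate}]\label{twoscale}
There are constants $K\ge1$ and $C_1\ge2$ with the following property. Let $Q\subset Q_0$ be a cube of side $R$, divided into congruent cubes $Q'$ of side $\rho\le R/4$. If $|w|\le(\rho/K)^{1/\gamma}$ in $3Q$, then
\[
\sum_{Q'}E(Q')^{N'}|Q'|\le C_1E(Q)^{N'}|Q| .
\]
\end{lemma}

\begin{proof}
The constants $c$ and $C$ below do not depend on $K\ge1$. The hypothesis gives
\begin{equation}\label{small}
|w|^p\le(\rho/K)^pw^2\quad\mbox{in }3Q .
\end{equation}
Let $W:=w^2$ in $3Q$ and $W:=0$ elsewhere. By \eqref{small} and \eqref{Cacc} with a standard cut-off function,
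\begin{equation}\label{ebound}
\int_{\frac52Q}e\,dy\le C\int W\,dy .
\end{equation}
Choose $\chi\in C_c^\infty(\frac52Q)$ with $0\le\chi\le1$, $\chi=1$ in $2Q$ and $|\nabla\chi|\le C/R$. Define
\[
\kappa(x):=\rho^{-N}\exp(-|x|/\rho),\qquad B:=\kappa*\Big(\chi^pS+\frac\rho R\,W\,\mathbb I\Big),
\]
where $\mathbb I$ is the identity matrix. The field $B$ is symmetric and Lipschitz continuous.

\smallskip
{\it Step 1: positivity.} Fix $x\in\R^N$ and a unit vector $\xi$, and let
\[
\phi(y):=\chi(y)\big(\kappa(x-y)\,G(y)\xi\cdot\xi\big)^{1/p}.
\]
Since $|\nabla\kappa|=\kappa/\rho$ a.e. and $\rho\le1$, we have $|\nabla\phi|^p\le C\kappa(x-y)(\rho^{-p}\chi^p+R^{-p})$. The first term in \eqref{S} is positive semidefinite. Dropping it, and then using \eqref{Cacc}, \eqref{F} and \eqref{small}, we get
\begin{align*}
(\kappa*(\chi^pS))(x)\,\xi\cdot\xi&\ge\int\omega\Big(F(w)-\frac1p|\nabla w|_G^p\Big)\phi^p\,dy\\
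&\ge\frac\gamma4\int\omega\,w^2\phi^p\,dy-C\int|w|^p|\nabla\phi|^p\,dy\\
&\ge\Big(2c-\frac C{K^p}\Big)(\kappa*(\chi^pw^2))(x)-\frac C{K^p}\Big(\frac\rho R\Big)^p(\kappa*W)(x).
\end{align*}
Fix $K$ so that $CK^{-p}\le\min\{c,1\}$. Then $B\ge c\,(\kappa*(\chi^pw^2))\,\mathbb I\ge0$ in $\R^N$. If $x\in Q'$ and $y\in4Q'$, then $y\in2Q$ and $|x-y|\le3\sqrt N\rho$. Hence, with a smaller $c>0$,
\begin{equation}\label{Bpos}
B(x)\ge c\,E(Q')\,\mathbb I\quad\mbox{for all }x\in Q' .
\end{equation}

{\it Step 2: divergence.} We have $\int\kappa\le C$ and $\int|\nabla\kappa|\le C/\rho$. By Lemma \ref{stress} and $R\le1$, the function $\Div(\chi^pS)$ is bounded by $Ce/R$, and it is supported in $\frac52Q$. So \eqref{ebound} gives
\[
\int_{\R^N}\Big(|\Div B|+\frac{|B|}R\Big)dx\le\frac CR\int W\,dy\le CR^{N-1}E(Q).
\]
We apply \eqref{Serre} to $\chi B$ and use \eqref{Bpos}:
\[
\sum_{Q'}E(Q')^{N'}|Q'|\le C\int_Q(\det B)^{\frac1{N-1}}dx\le C\big(R^{N-1}E(Q)\big)^{N'}=CE(Q)^{N'}|Q| .\qedhere
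\]
\end{proof}

The lemma applies only at scales larger than the local wavelength, which varies from point to point. We therefore iterate it with a stopping rule.

\begin{proof}[$\bullet$ Proof of Proposition \ref{RH}]
Let $A:=\|v\|_2\in(0,1]$. Fix an integer $L\ge4$ with $\gamma\log C_1\le\eps\log L$. For $j\ge0$, divide $Q_0$ into cubes of side $L^{-j}$, called cubes of generation $j$, and set
\[
m_j:=(L^{-j-1}/K)^{1/\gamma}.
\]
By \eqref{Linfty} there is $A_L\in(0,1)$ such that $\|v\|_\infty\le m_0$ if $A\le A_L$. For $A_L\le A\le1$ the statement follows from \eqref{Linfty}, so we assume $A\le A_L$.

We work in one chart. Declare $Q_0$ to be {\it good}. Inductively, let $\mathcal D_j$ be the family of cubes of generation $j$ contained in a good cube of generation $j-1$. Call $Q\in\mathcal D_j$ {\it good} if $|w|\le m_j$ in $3Q$, and {\it bad} otherwise. Lemma \ref{twoscale} applies to every good cube, with $\rho=R/L$. By induction,
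\begin{equation}\label{iter}
\sum_{Q\in\mathcal D_j}E(Q)^{N'}|Q|\le C_1^jE(Q_0)^{N'}\le CC_1^jA^{2N'} .
\end{equation}

Let $Q\in\mathcal D_j$ be bad. Then $|w(x)|>m_j$ for some $x\in3Q$. The cube with center $x$ and side $m_j^\gamma=L^{-j}/(KL)$ lies in $4Q$, so \eqref{density} gives $E(Q)\ge c_0(KL)^{-N}m_j^2$. On the other hand, $|w|\le m_{j-1}=L^{1/\gamma}m_j$ in $Q$. Hence
\begin{equation}\label{bad}
\int_Q|w|^{2N'}dy\le C_L\,E(Q)^{N'}|Q| .
\end{equation}

For every $n\ge1$, the cube $Q_0$ is covered, up to a null set, by the bad cubes of generations $1,\dots,n$ and the good cubes of generation $n$. By \eqref{iter} and \eqref{bad},
\[
\int_{Q_0}|w|^{2N'}dy\le C_L\,C_1^nA^{2N'}+m_n^{2N'} .
\]
Take $n:=\lceil\gamma\log(1/A)/\log L\rceil$. Then $m_n\le A$ and $C_1^n\le C_1A^{-\eps}$. Summing over the charts, we get $\|v\|_{2N'}^{2N'}\le C_\eps A^{2N'-\eps}$, which implies the statement.
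\end{proof}

\begin{lemma}\label{beta}
If $\sigma$ satisfies \eqref{sigma}, there are $\beta>2+\theta$ and $C_\sigma>0$ such that
\[
\int_\Omega|v|^{2+\sigma}dx\le C_\sigma\|v\|_2^\beta\qquad\mbox{whenever }\|v\|_2\le1 .
\]
\end{lemma}

\begin{proof}
Let $r:=2N'$. If $2+\sigma\le r$, Proposition \ref{RH} gives the estimate with $\beta=(2+\sigma)(1-\eps)$. This exceeds $2+\theta$ for small $\eps$, because $\sigma>\theta$.

Suppose $2+\sigma>r$. Since $\|v\|_r$ is bounded, \eqref{Linfty} gives
\[
\int_\Omega|v|^{2+\sigma}dx\le\|v\|_\infty^{2+\sigma-r}\|v\|_r^r\le C\|v\|_r^{\beta_0},\qquad\beta_0:=\frac{r(2+\sigma+\theta)}{r+\theta}.
\]
The inequality $\beta_0>2+\theta$ is equivalent to $r\sigma>\theta(2+\theta)$, which holds by \eqref{sigma}. By Proposition \ref{RH} we can take $\beta=\beta_0(1-\eps)$ with $\eps$ small.
\end{proof}

\section{Existence of negative critical values}\label{sec3}

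In this section $f_0,f_1\in\mathfrak F$, and $f_0$ is odd. For $s\in[0,1]$ we put $f_s:=(1-s)f_0+sf_1\in\mathfrak F$ and $I_s:=I_{f_s}$. Then $I_0$ is even and
\[
I_s=I_0+sP,\qquad P(v):=\int_\Omega\big(F_0(v)-F_1(v)\big)dx .
\]
The functional $P$ is bounded on $X$, because $f_0-f_1$ has compact support. We denote by $\D^{k+1}$ the closed unit ball of $\R^{k+1}$ and by $\Sp^k$ its boundary.

\begin{lemma}[\textbf{Palais--Smale condition}]\label{PS}
If $s_n\in[0,1]$, $(I_{s_n}(v_n))$ is bounded and $I'_{s_n}(v_n)\to0$, then $(v_n)$ has a subsequence which converges in $X$.
\end{lemma}

\begin{proof}
By \eqref{F},
\[
\frac\gamma4\|v_n\|_2^2\le\frac1pI'_{s_n}(v_n)[v_n]-I_{s_n}(v_n)\le C(1+\|v_n\|),\qquad\|\nabla v_n\|_p^p\le C+p\|v_n\|_2^2 .
\]
So $(v_n)$ is bounded, and a subsequence converges to some $v$ weakly in $X$ and strongly in $L^2(\Omega)$. From $I_{s_n}'(v_n)[v_n-v]\to0$ we deduce
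\[
\int_\Omega\big(|\nabla v_n|^{p-2}\nabla v_n-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla(v_n-v)\,dx\to0 .
\]
This integral is at least $c\|\nabla(v_n-v)\|_p^p$.
\end{proof}

As a standard consequence (see \cite[Chapter I]{Chang}), if $I_1$ has no critical value in $[c,c']$, then $\{I_1\le c\}$ is a retract of $\{I_1\le c'\}$.

\begin{lemma}\label{extension}
Let $f\in\mathfrak F$. Every continuous map $\varphi:\Sp^k\to\{I_f<0\}$ has a continuous extension $\D^{k+1}\to\{I_f<0\}$.
\end{lemma}

\begin{proof}
By \eqref{F} we have $tf(t)\le pF(t)$, so $F(\lambda t)\ge\lambda^pF(t)$ and $I_f(\lambda v)\le\lambda^pI_f(v)$ for $\lambda\in(0,1]$. Thus $\varphi$ is homotopic to $\lambda\varphi$ in $\{I_f<0\}$, and it suffices to extend $\lambda\varphi$ for one such $\lambda$.

The set $\{-t\varphi(x):t\ge0,\ x\in\Sp^k\}$ is a countable union of compact sets, so it misses some $z\in X$. The map $\Psi(\tau x):=\tau\varphi(x)+(1-\tau)z$, with $\tau\in[0,1]$ and $x\in\Sp^k$, extends $\varphi$ and never vanishes. By compactness, $I_f(\lambda\Psi)\le C\lambda^p-c\lambda^2<0$ on $\D^{k+1}$ for small $\lambda$.
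\end{proof}

For $k\ge1$, let $\Gamma_k$ be the set of odd continuous maps $\Sp^k\to X$, and let
\[
b_k:=-\inf_{\varphi\in\Gamma_k}\max_{x\in\Sp^k}I_0(\varphi(x)).
\]
Restriction to the equator shows that $b_{k+1}\le b_k$. Identifying $\D^{k+1}$ with a hemisphere of $\Sp^{k+1}$ and extending by oddness, we also see that
\begin{equation}\label{hemi}
\max_{\D^{k+1}}I_0\circ\Psi\ge-b_{k+1}\quad\mbox{for every }\Psi\in C(\D^{k+1};X)\mbox{ which is odd on }\Sp^k .
\end{equation}

\begin{lemma}[\textbf{Gaps between minimax levels}]\label{gaps}
We have $0<b_k\le Ck^{-2/\theta}$. Moreover, for every $\alpha>\theta/2$,
\[
\limsup_{k\to\infty}\frac{b_k-b_{k+1}}{b_k^{1+\alpha}}=\infty .
\]
\end{lemma}

\begin{proof}
Since $p>2$, $I_0$ is negative on small spheres of any $(k+1)$-dimensional subspace. Hence $b_k>0$.

Let $\varphi\in\Gamma_k$. By the Borsuk--Ulam theorem, its image contains a function $v$ which is $L^2$-orthogonal to the first $k$ Neumann eigenfunctions of the Laplacian. By Weyl's law and H\"older's inequality, $\|v\|_2^2\le Ck^{-2/N}\|\nabla v\|_p^2$. Therefore
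\[
-I_0(v)\le\max_{y\ge0}\Big(Ck^{-2/N}y^2-\frac{y^p}p\Big)=C'k^{-2/\theta},
\]
which is the upper bound.

If the $\limsup$ were finite, we would have $b_{k+1}\ge b_k(1-Cb_k^\alpha)$. Since $b_k\to0$, this gives $b_{k+1}^{-\alpha}\le b_k^{-\alpha}+C'$ for large $k$, and so $b_k\ge ck^{-1/\alpha}$. This contradicts the upper bound, because $1/\alpha<2/\theta$.
\end{proof}

The following proposition adapts the deformation argument of \cite{Bolle} to negative levels.

\begin{proposition}[\textbf{Persistence of a gap}]\label{persist}
Let $0<3\Lambda<b_k-b_{k+1}$. Assume that $|P(v)|<\Lambda$ whenever $s\in[0,1]$, $I_s'(v)=0$ and $-b_k\le I_s(v)\le0$. Then $I_1$ has a critical value in $[-b_k,0)$.
\end{proposition}

\begin{proof}
{\it Step 1: a homeomorphism which almost preserves the levels.} Consider the closed set
\[
Z:=\{(s,v)\in[0,1]\times X\,:\,-b_k\le I_s(v)\le0\}.
\]
By the hypothesis and Lemma \ref{PS}, there is $\delta>0$ such that $\|I'_s(v)\|_{X'}\ge\delta$ at all points of $Z$ where $|P(v)|\ge\Lambda$. Hence for each $(s,v)\in Z$ there is $z\in X$ with
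\[
\|z\|\le\frac2\delta\sup_X|P|,\qquad|P(v)+I_s'(v)[z]|<\Lambda .
\]
Indeed, we take $z=0$ if $|P(v)|<\Lambda$, and we solve $I_s'(v)[z]=-P(v)$ otherwise. Both conditions are convex in $z$, and for fixed $z$ they persist in a neighborhood of $(s,v)$. On the complement of $Z$ we take $z=0$. A locally Lipschitz partition of unity then yields a bounded, locally Lipschitz map $V:[0,1]\times X\to X$ such that
\[
|P(v)+I_s'(v)[V(s,v)]|<\Lambda\quad\mbox{on }Z .
\]
The solutions of $\dot v=V(s,v)$ exist on the whole of $[0,1]$, and $H:v(0)\mapsto v(1)$ is a homeomorphism of $X$. Along a solution, $y(s):=I_s(v(s))$ satisfies $|\dot y|<\Lambda$ whenever $y\in[-b_k,0]$. So $\min\{0,\max\{y,-b_k\}\}$ is $\Lambda$-Lipschitz. It follows that, for $-b_k\le c<-\Lambda$,
\begin{equation}\label{H}
H(\{I_0\le c\})\subset\{I_1\le c+\Lambda\},\qquad H^{-1}(\{I_1\le c\})\subset\{I_0\le c+\Lambda\}.
\end{equation}

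{\it Step 2: conclusion.} Choose $\varphi\in\Gamma_k$ with $I_0\circ\varphi\le-b_k+\Lambda$. By \eqref{H}, $H\circ\varphi$ takes values in $\{I_1\le-b_k+2\Lambda\}$. By Lemma \ref{extension} and compactness, it extends to a continuous map $\D^{k+1}\to\{I_1\le-d\}$ for some $d\in(0,b_k-2\Lambda)$.

Suppose that $I_1$ has no critical value in $[-b_k,0)$. Composing with a retraction, we obtain an extension $\Psi:\D^{k+1}\to\{I_1\le-b_k+2\Lambda\}$ of $H\circ\varphi$. Then $H^{-1}\circ\Psi$ extends $\varphi$, and \eqref{H} gives
\[
I_0\circ H^{-1}\circ\Psi\le-b_k+3\Lambda<-b_{k+1}.
\]
This contradicts \eqref{hemi}.
\end{proof}

For uniformly small perturbations no flow is needed, and the critical values can be located. Stability statements of this kind are well known, see for instance \cite{DL}.

\begin{lemma}\label{stable}
There are pairwise disjoint compact intervals $\Sigma_j\subset(-\infty,0)$, $j\ge1$, with $\min\Sigma_j\to0$, and numbers $\Lambda_j>0$, with the following property. If $f\in\mathfrak F$ and $|\Omega|\sup_t|F(t)-t^2/2|\le\Lambda_j$, then $I_f$ has a critical value in $\Sigma_j$.
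\end{lemma}

\begin{proof}
Take $f_0(t)=t$ and $f_1=f$. Let $k$ be one of the infinitely many indices with $\Lambda:=(b_k-b_{k+1})/4>0$. Choose $\varphi\in\Gamma_k$ with $I_0\circ\varphi\le-b_k+\Lambda$. By Lemma \ref{extension}, it has an extension $\Psi:\D^{k+1}\to\{I_0\le-2d_k\}$ for some $d_k\in(0,\Lambda)$. None of these choices depends on $f$.

Assume that $\sup_X|P|\le d_k$. Then $I_1\circ\varphi\le-b_k+2\Lambda$ and $I_1\circ\Psi\le-d_k$. If $I_1$ had no critical value in $[-b_k,-d_k]$, a retraction would give an extension of $\varphi$ with values in $\{I_1\le-b_k+2\Lambda\}\subset\{I_0\le-b_k+3\Lambda\}$, against \eqref{hemi}. It remains to choose such indices $k_j$ with $b_{k_{j+1}}<d_{k_j}$, and to set $\Sigma_j:=[-b_{k_j},-d_{k_j}]$ and $\Lambda_j:=d_{k_j}$.
\end{proof}

\section{Infinitely many nonconstant solutions}\label{sec4}

Let $g$ satisfy $(g_3)$. Set
\[
a:=h'(0)>0,\qquad\mu:=a^{1/(p-2)},\qquad\bar f(t):=\frac{h(\mu t)}{a\mu}.
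\]
Then $\bar f(t)/t\to1$ as $t\to0$, and the substitution $u=u_0+\mu v$ turns the equation in \eqref{Pg} into $-\Delta_pv=\bar f(v)$. Fix an even function $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $0<M<u_0/(2\mu)$ we define the truncation
\begin{equation}\label{trunc}
f^M(t):=t+\zeta(t/M)\big(\bar f(t)-t\big),\qquad\eps_M:=\sup_{0<|t|\le2M}\Big|\frac{\bar f(t)}t-1\Big| .
\end{equation}
If $\bar f$ is continuous on $[-2M,2M]$ and $\eps_M\le\eta$, then $f^M\in\mathfrak F$, and its primitive satisfies
\begin{equation}\label{close}
\sup_t|F^M(t)-t^2/2|\le2M^2\eps_M .
\end{equation}
In that case, every nonzero solution $v$ of \eqref{Pf} with $f=f^M$ and $\|v\|_\infty\le M$ gives a nonconstant solution $u_0+\mu v$ of \eqref{Pg}.

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:allp}-(i)]
Fix $M$ small, and let
\[
f_1:=f^M\in\mathfrak F,\qquad f_0(t):=\tfrac12\big(f_1(t)-f_1(-t)\big).
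\]
Then $f_0\in\mathfrak F$ is odd, and $f_1(t)-f_0(t)=\frac12\zeta(t/M)(\bar f(t)+\bar f(-t))$ is bounded in absolute value by $C|t|^{1+\sigma}$. Hence $|P(v)|\le C\int_\Omega|v|^{2+\sigma}dx$.

Let $k$ be so large that $4b_k\le\gamma$, and let $v$ be a critical point of some $I_s$ with $-b_k\le I_s(v)\le0$. By \eqref{energy}, $\|v\|_2^2\le4b_k/\gamma\le1$. Lemma \ref{beta}, which is uniform in $\mathfrak F$, gives
\[
|P(v)|\le C_*\,b_k^{1+\alpha},\qquad\alpha:=\frac\beta2-1>\frac\theta2,
\]
with $C_*>0$ independent of $s$, $v$ and $k$. By Lemma \ref{gaps}, $b_k-b_{k+1}>6C_*b_k^{1+\alpha}$ for infinitely many $k$. For each of them, Proposition \ref{persist} with $\Lambda=2C_*b_k^{1+\alpha}$ gives a critical value of $I_1$ in $[-b_k,0)$.

Since $b_k\to0$, we obtain critical points $v_j$ of $I_1$ whose energies are negative, distinct, and tend to $0$. By \eqref{energy} and \eqref{Linfty}, $v_j\to0$ uniformly, hence in $C^1(\bar\Omega)$. For large $j$ we have $\|v_j\|_\infty\le M$, and the functions $u_0+\mu v_j$ are the required solutions.
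\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:main}]
Since $h$ is of class $C^2$ near $0$ and $h(0)=0$, we have $h(t)+h(-t)=O(t^2)$. For $\sigma=1$, condition \eqref{sigma} reads
\[
\theta<1\qquad\mbox{and}\qquad(1+\theta)^2<\frac{3N-1}{N-1}.
\]
The first inequality implies the second if $N=2$, and the second implies the first if $N\ge3$. Since $p=2N/(N-\theta)$, together they are equivalent to $p<p_N$. So Theorem \ref{thm:allp}-(i) applies.
\end{proof}

\begin{remark}
If we used only the standard bound \eqref{Linfty} with $r=2$, the same argument would require $\theta(2+\theta)<2$. For $N=3$ this means $p<6/(4-\sqrt3)\approx2.65$. Proposition \ref{RH} is what allows us to reach $p=3$.
\end{remark}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:allp}-(ii)]
Let $\mathcal G_0$ be the set of $g\in\mathcal G$ for which $h$ is linear near $0$. It is dense, because $h(t)+\zeta(t/\delta)(at-h(t))\to h(t)$ in $C^1$ as $\delta\to0$.

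Fix $g_0\in\mathcal G_0$ and $n\ge1$. Since $\bar f(t)/t=a^{-1}\int_0^1h'(\tau\mu t)\,d\tau$, there is a small $M>0$ such that the number $\eps_M$ associated with $g$ tends to $0$ as $g\to g_0$ in $\mathcal G$. By \eqref{energy} and \eqref{Linfty}, there is $j_0$ such that, for all $f\in\mathfrak F$ and $j>j_0$, the critical points of $I_f$ with energy in $\Sigma_j$ satisfy $\|v\|_\infty\le M$. By \eqref{close} and Lemma \ref{stable}, if $g$ is close to $g_0$, then $I_{f^M}$ has a critical value in each of $\Sigma_{j_0+1},\dots,\Sigma_{j_0+n}$. These give $n$ nonconstant solutions of \eqref{Pg} with values in $(0,2u_0)$.

Thus, for every $n$, the set of $g$ with at least $n$ such solutions has dense interior. Finally, $\mathcal G$ is a Baire space, being open in a closed affine subspace of $C^1([0,2u_0])$.
\end{proof}

\section{Bifurcation in the pure power case}\label{sec5}

For $g(u)=u^{q-1}$ we have $u_0=1$, $a=q-p$ and $\mu=(q-p)^{1/(p-2)}$. As $q\to p^+$, $\mu$ tends to $0$, so the truncation level $M$ need not be small.

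\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:bif}]
By \eqref{energy} and \eqref{Linfty}, we can fix $M$ such that, for all $f\in\mathfrak F$, the critical points of $I_f$ with energy in $\Sigma_1\cup\dots\cup\Sigma_n$ satisfy $\|v\|_\infty\le M$. We have
\[
\frac{\bar f(t)}t=(1+\mu t)^{p-1}\int_0^1(1+\tau\mu t)^{q-p-1}d\tau ,
\]
so $\eps_M\to0$ as $q\to p^+$. For $q$ close to $p$, \eqref{close} and Lemma \ref{stable} give critical points $v_{q,j}$ of $I_{f^M}$ with energy in $\Sigma_j$, for $j=1,\dots,n$. The functions $u_{q,j}:=1+\mu v_{q,j}$ are distinct nonconstant solutions of \eqref{Pg}.

The family $(v_{q,j})$ is precompact in $C^1(\bar\Omega)$. Any limit $w_j$ as $q\to p^+$ solves \eqref{Pf} with $f(t)=t$ and has energy in $\Sigma_j$. These intervals are disjoint and do not contain $0$, so the $w_j$ are distinct and nonzero.
\end{proof}

\appendix

\section{The case $p\ge N$}\label{A}

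When $p\ge N$, the space $X$ embeds compactly in every $L^r(\Omega)$ with $r<\infty$, and the usual Mountain Pass Theorem suffices. We include the argument for completeness. The localization between consecutive zeros and the comparison with the energy of $u_0$ follow \cite{BNW,CN}.

\begin{proposition}\label{sub}
Let $p>2$, $p\ge N$, and let $g\in C^1([0,\infty))$ satisfy $(g_1)$--$(g_3)$. If $p=N$, assume that $g$ has at most polynomial growth. Then \eqref{Pg} has a nonconstant solution.
\end{proposition}

\begin{proof}
{\it Step 1: truncation.} Let $u_-\ge0$ and $u_+\le\infty$ be the zeros of $g(s)-s^{p-1}$ adjacent to $u_0$, with $u_+=\infty$ if there is no larger zero. We define $\tilde h\in C(\R)$ by modifying $g(s)-s^{p-1}$ as follows. For $s<u_-$ we set $\tilde h(s):=(u_--s)^{p-1}$. If $u_+<\infty$, we set $\tilde h(s):=-(s-u_+)^{p-1}$ for $s>u_+$. If $u_+=\infty$, we fix a large $s_0$ and set $\tilde h(s):=\tilde h(s_0)(s/s_0)^p$ for $s>s_0$. Let
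\[
\tilde H(s):=\int_{u_-}^s\tilde h(t)\,dt,\qquad J(u):=\int_\Omega\Big(\frac{|\nabla u|^p}p-\tilde H(u)\Big)dx .
\]
For $\ell\in(p,p+1)$ we have $s\tilde h(s)/\ell-\tilde H(s)\ge c|s|^p-C$. Hence Palais--Smale sequences of $J$ are bounded, and they are precompact as in Lemma \ref{PS}. The only constant critical points are $u_-$, $u_0$ and, if it is finite, $u_+$.

\smallskip
{\it Step 2: mountain pass.} We have $\tilde H<0$ on $(-\infty,u_0]\setminus\{u_-\}$ and $\tilde H^+(s)\le C((s-u_0)^+)^{p+1}$. If $\|u-u_-\|$ is small, the mean of $u$ is less than $u_0$. The Sobolev--Poincar\'e inequality then gives $\int_\Omega\tilde H^+(u)\,dx\le C\|\nabla u\|_p^{p+1}$, so that
\[
J(u)\ge\frac1{2p}\|\nabla u\|_p^p+\int_\Omega\tilde H^-(u)\,dx .
\]
On a small sphere around $u_-$ the right-hand side has a positive infimum. Otherwise a minimizing sequence would converge, up to a subsequence, to a constant on that sphere at which $\tilde H^-=0$, which is impossible. In the same way, if $u_+<\infty$, the infimum of $J$ on a small sphere around $u_+$ exceeds $J(u_+)$.

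Let $u_1:=u_+$ if $u_+<\infty$. Otherwise let $u_1>u_0$ be a constant with $J(u_1)<0=J(u_-)$. The mountain pass level $c$ between $u_-$ and $u_1$ is a critical value, and $c>\max\{J(u_-),J(u_1)\}$. Let $u$ be a critical point at this level.

Take a nonzero $\phi\in C^1(\bar\Omega)$ with zero mean, and consider the path $t\mapsto t+\lambda(t)\phi$, $t\in[u_-,u_1]$, where $\lambda(t):=\eps\zeta((t-u_0)/\eps)$. By $(g_3)$ and Taylor's formula, for small $\eps$,
\[
J(t+\lambda(t)\phi)\le J(t)+C\lambda(t)^p-C^{-1}\lambda(t)^2 .
\]
Since $p>2$ and $J(t)<J(u_0)$ for $t\ne u_0$, we get $c<J(u_0)$. So $u$ is nonconstant. Testing with $(u_--u)^+$ and, if $u_+<\infty$, with $(u-u_+)^+$, we find $u_-\le u\le u_+$.

\smallskip
{\it Step 3: removal of the truncation.} Let $u_+=\infty$. In this step the constants do not depend on $s_0$. By $(g_2)$, $\tilde h(s)\ge\delta s^{p-1}-C$ for $s\ge u_-$ and some $\delta>0$. Since $\int_\Omega\tilde h(u)\,dx=0$, both $u^{p-1}$ and $\tilde h(u)$ are bounded in $L^1(\Omega)$. Testing with $\min\{u,t\}$, we obtain
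\[
\|\min\{u,t\}\|\le Ct^{1/p}\quad\mbox{for all }t\ge1 .
\]
If $p>N$, Morrey's inequality gives $u\le C$. If $p=N$, Sobolev's inequality gives $|\{u>t\}|\le C_rt^{-r(1-1/p)}$ for every $r<\infty$. Then $u$ is bounded in every $L^r(\Omega)$, and so is $\tilde h(u)$ by polynomial growth. The local estimates of \cite{Serrin}, applied in the charts of Section \ref{sec2}, give again $u\le C$. We choose $s_0>C$.

In all cases $u$ is a bounded, nonnegative, nonconstant weak solution of the original Neumann problem. It is of class $C^1(\bar\Omega)$ by \cite{Lieberman}, and it is positive by $(g_1)$ and the strong maximum principle \cite{Vazquez}.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:3d}]
If $N=3$ and $2<p<3$, apply Theorem \ref{thm:main}. In the remaining cases $p\ge N$, and Proposition \ref{sub} applies.
\end{proof}

\end{document}
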